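# Linear-time pattern matching on grammar-compressed strings by sorting and merging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganardi and Gawrychowski showed that one can decide in $O(n+m)$ time whether a pattern of length $m$ occurs in the text described by a straight-line program of size $n$. We give a short proof of their theorem. It uses a suffix array with longest-common-prefix queries, radix sort, and merging of sorted lists. It needs no grammar balancing theorem, weighted ancestors, suffix-tree decompositions, fusion trees or range searching.

## 1. Introduction

A *straight-line program* (SLP) is an acyclic context-free grammar with exactly one rule for each nonterminal. It derives a single string, the *text*, whose length $N$ may be exponential in the size of the grammar.

**Theorem** (Ganardi and Gawrychowski [3]). *Given a pattern $p$ of length $m$ and an SLP of size $n$, one can decide deterministically in $O(n+m)$ time whether $p$ occurs in the text.*

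**Previous work.** Gawrychowski [5] obtained time $O(n\log(N/n)+m)$, even for LZ77-compressed texts, through a linear-time algorithm for weight-balanced grammars. The proof of the theorem in [3] first reduces the depth of the grammar to $O(\log N)$ by the balancing theorem of Ganardi, Jeż and Lohrey [4]. For each level of the grammar it then answers a batch of queries of the form "does the concatenation of these two substrings of $p$ occur in $p$?" The data structure for these queries combines:

- offline weighted ancestors, building on [10];
- fusion-tree nodes [12];
- top–bottom and heavy-path decompositions of suffix trees;
- word-packed two-dimensional range searching.

Later, Iguchi, Yoshinaka and Shinohara [6] extended the theorem to run-length grammars. Pissis [13] gave a very simple solution to a related subproblem, finding $p$ in a prefix of $p$ followed by a suffix of $p$. I know of no earlier proof of the theorem itself that is simpler than the one in [3].

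**What is new.** We prove the full theorem without the balancing theorem or any of the four tools above. Two elementary lemmas replace them.

1. For any $c\ge1$, a batch of $q$ concatenation queries can be answered by sorting and merging in time roughly $cq+m/c$. Moreover, the term $m$ splits additively among the length scales (Lemma 1).
2. Chains of dependent rules can be evaluated in batches of geometrically decreasing sizes $O(n/2^j)$ (Lemma 2).

We use $c=j^2$ for batch $j$. The total time is linear because $\sum j^2/2^j$ and $\sum 1/j^2$ both converge. As a by-product, words of $\Theta(\log(n+m))$ bits suffice, whereas [3] assumes at least $\log N$ bits.

**Borrowed ideas.** Grouping nonterminals by length scale and searching for power-of-two fragments in batches come from [5]. Lemma 1 develops that idea for arbitrary lengths and adds the parameter $c$. Lemma 2 is the odd–even step of parallel prefix computation [11], applied to a forest. The two-piece representation in Section 6 and the reduction to four pieces come from [3]. Section 7 is a version of the period-extension argument used in [3, 5]. No result of these papers is assumed.

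## 2. Preliminaries

**Model.** We use a word RAM with words of $\Omega(\log(n+m))$ bits. Letters are integers bounded by a polynomial in $n+m$. This is the usual assumption for linear-time suffix sorting, which [3] also needs. As in [3], there is no division instruction. We only divide numbers of size $O(m)$ by a constant number of different divisors, so the results can be tabulated, as can logarithms of such numbers.

**Tools.** Besides radix sort, we use three textbook facts.

- In linear time one can sort the suffixes of a string and build a structure that returns the length of the longest common prefix (lcp) of any two suffixes in constant time [1, 7, 8].
- The smallest period of a string, and all occurrences of one string in another, can be found in linear time [9].
- If a string of length at least $d+\delta$ has periods $d$ and $\delta$, then it has period $\gcd(d,\delta)$ [2].

**Conventions.** Positions start at $0$, and $z[i..j)$ denotes $z[i]\cdots z[j-1]$. The *scale* of a nonempty string $z$ is $\lfloor\log_2|z|\rfloor$.

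After standard linear-time preprocessing, every rule is $A\to a$ or $A\to BC$, every nonterminal is reachable from the start symbol, and the rules are topologically sorted. We identify a nonterminal with the string it derives.

Let $s=p\#$, where $\#$ is a new letter. Using radix sort, rename the letters of $p$ to integers below $m$, and replace every other terminal of the grammar by $\#$. This preserves the occurrences of $p$, and every terminal now occurs in $s$.

A *piece* is a possibly empty substring of $s$, stored as a position and a length. To *locate* a string means to find a piece equal to it, or to report that it does not occur in $s$. A *concatenation query* gives pieces $u,v$ and asks us to locate $uv$.

We build the suffix arrays and lcp structures of $s$ and of its reverse. Given two strings that each consist of $O(1)$ pieces, we can then find their longest common prefix, longest common suffix and lexicographic order in constant time. Indeed, each lcp query either finds a mismatch or exhausts a piece.

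## 3. Concatenation queries

**Lemma 1.** *There are numbers $m_k\ge0$ with $\sum_k m_k=O(m)$ such that the following holds after $O(m)$ preprocessing. For any integer $c\ge1$, a batch of $q$ concatenation queries can be answered*

*(a) in time $O(cq+m_k/c+\sqrt m)$, if all the strings $uv$ have scale $k$;*

*(b) in time $O(cq+m/c+\sqrt m\log m)$ in general.*

**Proof.** Queries with an empty piece or with $|uv|>|s|$ are trivial. Part (b) follows from (a) by splitting the other queries by scale, so we prove (a).

For each power of two $\ell\le|s|$, let $S_\ell$ be the sorted list of those suffixes of $s$ whose lcp with at least one of their two neighbours in the suffix array lies in $[\ell,4\ell)$. Each suffix belongs to at most four lists. Thus the lists have total size $O(m)$, and one scan of the suffix array builds them all.

Call a query $(x,y)$ *$\ell$-aligned* if $|x|=\ell$ and $|xy|<4\ell$. We first answer a batch of $\ell$-aligned queries. Write $i$ and $j$ for the positions of the pieces $x$ and $y$.

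*Where to look.* Suppose that $xy$ occurs in $s$, but not at position $i$. The suffixes beginning with $x$ form an interval of the suffix array, and some but not all of them begin with $xy$. So this interval contains two neighbours of which exactly one begins with $xy$. Their lcp lies in $[\ell,|xy|)$, and hence both belong to $S_\ell$. It therefore suffices to test position $i$ and to search $S_\ell$.

*Sorting.* Give the query the *key* $x\,s[j..|s|)$, which begins with $xy$. Since all the strings $x$ have the same length, the keys are easy to sort. First sort the queries by the rank of suffix $i$. This puts the strings $x$ in lexicographic order, and we number the distinct ones by comparing neighbours. Then sort by the pair (number of $x$, rank of suffix $j$). Radix sort in base $\Theta(\sqrt m)$ does both in time $O(q+\sqrt m)$.

*Merging.* Go through the sorted keys, keeping a pointer to the first member of $S_\ell$ that is not smaller than the current key. To advance the pointer, jump $c$ places at a time as long as this lands on a member smaller than the key, and then take at most $c$ single steps. In total this takes $O(cq+|S_\ell|/c)$ comparisons, each in constant time.

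The strings beginning with $xy$ form a lexicographic interval that contains the key. So if any member of $S_\ell$ begins with $xy$, then the member at the pointer or the one just before it does. We test both. This answers the aligned batch in time $O(cq+|S_\ell|/c+\sqrt m)$.

*General queries.* Consider the queries with $|u|\ge|v|$. The others are handled symmetrically, using the reverse of $s$. Let $\ell$ be the power of two with $\ell\le|u|<2\ell$. Then $\ell\le|uv|<4\ell$, so $\ell\in\{2^{k-1},2^k\}$. Two $\ell$-aligned queries locate $uv$:

1. Locate the string $z$ formed by the last $\ell$ letters of $u$ followed by $v$. If $z$ does not occur in $s$, neither does $uv$.
2. Otherwise, since $|u|<2\ell$, the string $uv$ consists of the first $\ell$ letters of $u$ followed by a suffix of the piece $z$. Locate this concatenation.

Thus a constant number of aligned batches suffice. Let $m_k$ be the total size of the lists $S_{2^{k-1}}$ and $S_{2^k}$, where they exist, for $s$ and for its reverse. Each list is counted at most twice, so $\sum_k m_k=O(m)$. ∎

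## 4. Shortening chains of rules

Let $F$ be a set of at most $n$ nonterminals of an acyclic grammar. Suppose that the rule of each $A\in F$ is written as $A\to LMR$, where the *middle* $M$ is a nonterminal and each *side* $L,R$ is a nonterminal or the empty string $\varepsilon$. Following middles from $A$, we eventually leave $F$. The first nonterminal reached outside $F$ is the *base* of $A$.

**Lemma 2.** *In $O(n)$ time we can partition $F$ into $D_1,\dots,D_J$ with $J=O(\log n)$, add sets $U_1,\dots,U_J$ of new nonterminals, and rewrite the rules of $F$ without changing the derived strings, so that:*

*(i) $|D_j|,|U_j|\le 2n/2^j$.*

*(ii) Each $X\in U_j$ derives a substring of a member of $F$. Its rule is $X\to YZ$, where each of $Y,Z$ is an original side or lies in some $U_i$ with $i<j$.*

*(iii) Each $A\in D_j$ has a rule $A\to LMR$, where each of $L,R$ is an original side or lies in some $U_i$. The middle $M$ either is the base of $A$, or has the same base and lies in some $D_i$ with $i>j$.*

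**Proof.** Start with $F_1=F$. We maintain the invariant that the middle of each $A\in F_j$ is either its base or a member of $F_j$ with the same base.

In round $j$, compute for each $A\in F_j$ the number of steps along current middles to its base. Split $F_j$ by the parity of this number. Call the smaller class $F_{j+1}$ and the other class $D_j$. The rules of $D_j$ are now final.

Consider each $A\in F_{j+1}$ whose rule $A\to LMR$ has $M\in F_j$. By parity, $M\in D_j$. If its rule is $M\to L'M'R'$, replace the rule of $A$ by
$$A\to L''M'R'',\qquad L''\to LL',\qquad R''\to R'R,$$
and put the new nonterminals $L'',R''$ in $U_j$. By parity again, $M'$ is the base of $A$ or lies in $F_{j+1}$, so the invariant is preserved.

Stop when $F_{j+1}$ is empty. Round $j$ takes $O(|F_j|)$ time, and $|U_j|\le2|F_{j+1}|\le|F_j|$. This gives (i) and the bounds on $J$ and the time. Properties (ii) and (iii) follow from the construction and the invariant. ∎

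**Whenever we process members of $D_j$ or $U_j$, we use Lemma 1 with $c=j^2$.** The three terms in that lemma will be summed using
$$\sum_j j^2\bigl(|D_j|+|U_j|\bigr)=O(n),\qquad \sum_j\frac m{j^2}=O(m),\qquad \sqrt m\,\log m\,\log n=O(n+m).\tag{1}$$

## 5. Locating the nonterminals

**Lemma 3.** *All nonterminals of the SLP can be located in $O(n+m)$ time.*

**Proof.** Work on a copy of the grammar. Compute all lengths bottom-up, capped at $|s|+1$. Discard the nonterminals longer than $s$, since they do not occur in it.

If $A\to BC$ has scale $k$, then $B$ and $C$ cannot both have scale $k$. Let $F$ consist of the nonterminals for which one of the two does. Take that child as the middle, and take the other child and $\varepsilon$ as the sides. Apply Lemma 2 and compute the lengths of the new nonterminals. Those deriving $\varepsilon$ are located trivially.

Every $A\in F$ has the same scale $k$ as its base. By (iii), the middle of its new rule $A\to LMR$ also has scale $k$. Consequently $LM$ has scale $k$, and $|L|,|R|<2^k$.

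For $k=0,1,\dots,\lfloor\log_2|s|\rfloor$, locate the nonterminals of scale $k$ in the following order.

1. *Original nonterminals outside $F$.* Single letters are looked up in a table. The others have two children of smaller scale, and form one batch with $c=1$.
2. *Members of $D_j$, for $j=J,\dots,1$.* The sides are shorter than $2^k$, and the middle has been processed by (iii). One batch locates the strings $LM$, and a second locates $(LM)R$.
3. *Members of $U_j$, for $j=1,\dots,J$.* By (ii), each nonempty child is original or lies in an earlier $U_i$. Its scale is at most $k$, so it has been processed. One batch suffices.

If a part of a string is already known not to occur in $s$, we report the same for the string and ask no query.

Bucket sorting forms all these groups in $O(n+J\log m)$ time. Every query in iteration $k$ has scale $k$, so Lemma 1(a) applies. There are $O(\log m\log n)$ batches, and their total cost is
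$$O\Bigl(n+\sum_j j^2\bigl(|D_j|+|U_j|\bigr)+\sum_k m_k\Bigl(1+\sum_j\frac1{j^2}\Bigr)+\sqrt m\,\log m\,\log n\Bigr).$$
By (1) and $\sum_k m_k=O(m)$, this is $O(n+m)$. ∎

## 6. The two ends of each nonterminal

A *front* of a string $z$ is a list of at most two pieces, with concatenation $f$, together with one of two flags:

- *whole*, which asserts that $f=z$;
- *stuck*, which asserts that $f$ is a prefix of $z$ that does not occur in $s$.

In both cases, **every prefix of $z$ that occurs in $s$ is a prefix of $f$.** A *back* is defined symmetrically, using suffixes.

Fronts of $z$ and $z'$ can be *combined* into a front of $zz'$ with at most two concatenation queries. If the front of $z$ is stuck, keep it. Otherwise join the two lists and take the flag of the second. The result is a front of $zz'$, except that it may have up to four pieces. While it has more than two, try to locate the concatenation of the first two. On success, replace them by one piece. On failure, keep only these two and set the flag to stuck.

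**Lemma 4.** *Fronts and backs of all nonterminals can be computed in $O(n+m)$ time.*

**Proof.** By symmetry we consider only fronts. Apply Lemma 3. Call a nonterminal *good* if it occurs in $s$, and *bad* otherwise. A good nonterminal has a whole front consisting of one piece.

Every bad nonterminal $A$ has a binary rule $A\to BC$. Introduce a nonterminal $\hat A$ with the rule
$$\hat A\to\begin{cases}\hat B&\text{if $B$ is bad,}\\ B\,\hat C&\text{if $B$ is good and $C$ is bad,}\\ BC&\text{if both are good.}\end{cases}$$
By induction, $\hat A$ is a prefix of $A$ that does not occur in $s$. Hence any front of $\hat A$, with its flag set to stuck, is a front of $A$.

In the third case, the pieces for $B$ and $C$ form a front of $\hat A$. Let $F$ consist of the nonterminals $\hat A$ from the first two cases, with the hatted child as the middle. The original sides are good or empty, and the bases belong to the third case, so we know fronts for all of them.

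Apply Lemma 2 and process the sets in the order $U_1,\dots,U_J,D_J,\dots,D_1$. By (ii) and (iii), when we reach a set we know fronts for all symbols on its right-hand sides. Combining them for all members of the set takes at most four batches of concatenation queries. By Lemma 1(b) and (1), the total time is $O(n+m)$. ∎

## 7. Searching in four pieces

**Lemma 5.** *After $O(m)$ preprocessing, we can decide in constant time whether $p$ occurs in a given concatenation $t$ of at most four pieces.*

**Proof.** If $m<16$, use brute force. Otherwise let $h=\lfloor m/16\rfloor$. A *block* is a fragment $Q=p[o..o+2h)$ where $o$ is a multiple of $h$. There are $O(1)$ blocks. For each block, precompute:

- its smallest period $d$;
- the maximal interval $[\alpha',\beta')\supseteq[o,o+2h)$ on which $p$ has period $d$;
- for every position of $s$, the first occurrence of $Q$ in $s$ at or after that position.

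*The test.* In each piece of $t$, *mark* every $h$-th position, starting with the first. There are $O(1)$ marks. For each block $Q$ and mark $g$, use the table to find the first position $e\ge g$ of $t$ at which $Q$ occurs entirely within the piece containing $g$. Skip the pair if there is none.

Compute the maximal interval $[\alpha,\beta)\supseteq[e,e+2h)$ on which $t$ has period $d$. This takes one common-prefix and one common-suffix computation, at positions $e$ and $e+d$. Then check directly whether $p$ occurs in $t$ at any of the positions
$$\alpha-\alpha',\qquad \beta-\beta',\qquad \alpha+\bigl((e-o-\alpha)\bmod d\bigr),$$
ignoring those out of range. The whole test takes constant time and accepts only actual occurrences.

*Correctness.* Suppose that $p$ occurs in $t$ at position $a$. Some piece covers at least $m/4\ge4h$ consecutive letters of this occurrence. It therefore contains the copy of some block $Q=p[o..o+2h)$ that starts at $a+o$. Let $g$ be the last mark at or before $a+o$. For this pair $(Q,g)$ we have $g\le e\le a+o<g+h$.

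Put $\delta=a+o-e$, so $0\le\delta<h$. If $\delta>0$, then $\delta$ is a period of $Q$, and the periodicity lemma gives $d\mid\delta$. In that case the copies of $Q$ at $e$ and $a+o$ overlap in more than $h>d$ letters, so their union has period $d$.

Thus, whether or not $\delta=0$, we have $a\equiv e-o\pmod d$, and $[\alpha,\beta)$ is also the maximal extension with period $d$ of the copy at $a+o$. Restricting it to the occurrence of $p$ gives
$$[a+\alpha',\,a+\beta')=[\alpha,\beta)\cap[a,a+m).$$

If $\alpha'>0$, then $a=\alpha-\alpha'$. If $\beta'<m$, then $a=\beta-\beta'$. Otherwise the occurrence lies inside $[\alpha,\beta)$, and shifting it left by $d$ within this interval gives another occurrence. Shifting as far as possible gives the third position tested. ∎

## 8. Proof of the theorem

If $m=1$, inspect the terminal rules. Otherwise compute all fronts and backs by Lemma 4. For every rule $A\to BC$, use Lemma 5 to test whether $p$ occurs in the back of $B$ followed by the front of $C$. Accept if some test succeeds. The algorithm is deterministic and uses $O(n+m)$ time and space.

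Each tested string is a substring of $A$, and hence of the text, so every acceptance is correct.

Conversely, suppose that $p$ occurs in the text. Take the lowest node of the derivation tree that covers this occurrence. Since $m\ge2$, it has a rule $A\to BC$, and $p=p_1p_2$ where $p_1$ is a suffix of $B$ and $p_2$ is a prefix of $C$. Both $p_1$ and $p_2$ occur in $s$. Therefore $p_1$ is a suffix of the back of $B$ and $p_2$ is a prefix of the front of $C$, and the test for this rule succeeds. ∎
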